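\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\VV{\mathcal{V}}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\Ddim}{Ddim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Av}{Av}

\title{Sharp dimension thresholds and marker property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an aperiodic dynamical system of dynamical dimension less than $\frac{2}{3N}$ has an $N$-marker, and that for every $N\ge2$ this fails at $\frac{2}{3N}$, even for subshifts of $[0,1]^\Z$ of mean dimension zero. We also construct an aperiodic isometry without the marker property on a compact space of integral cohomological dimension two, which is the least possible value.
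\end{abstract}

\section{Introduction}

Let $(X,T)$ be a \emph{dynamical system}, that is, a homeomorphism $T$ of a compact metrizable space $X$. It is \emph{aperiodic} if the set $P_n(X)=\{x:T^nx=x\}$ is empty for each $n\ge1$. Call $U\subset X$ \emph{$N$-separated} if $U\cap T^{-n}U=\emptyset$ for $0<n<N$. An \emph{$N$-marker} is an open $N$-separated set meeting every orbit. The system has the \emph{marker property} if it has an $N$-marker for every $N$.

Markers are a basic tool of mean dimension theory \cite{LW00,Lin99}. Gutman \cite[Theorem 6.1]{Gut15} proved that an aperiodic system of finite covering dimension has the marker property, and asked whether aperiodicity alone is enough. Tsukamoto, Tsutaya and Yoshinaga \cite{TTY22} gave a counterexample of infinite mean dimension. Shi \cite{Shi21} then found, for every $\eta>0$, a counterexample of mean dimension less than $\eta$. Dranishnikov and Levin \cite{DL25} reached mean dimension zero with an isometry of an infinite product of spheres. More recently it was shown in \cite{OT26} that every failure of the marker property is witnessed by a subsystem of mean dimension zero.

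Thus no bound on mean dimension produces markers. A finer invariant is the \emph{dynamical dimension} $\Ddim$ of Meyerovitch \cite{Mey26}, recalled in Section \ref{sec:prelim}. It is at least the mean dimension, with equality under the marker property. It is infinite for the example of \cite{DL25}, by \cite[Corollary 10.2]{Mey26}, and finite for Shi's inverse limit, by \cite{Shi26}. These results leave the quantitative question open.

\begin{problem}
How small can an aperiodic system without an $N$-marker be?
\end{problem}

Our main theorem gives the exact answer for dynamical dimension, including the case of equality. By a \emph{subshift} we mean a closed subset of $\Omega=[0,1]^\Z$ invariant under the shift $\sigma$.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item For every $\eta\in(0,1)$ there is an aperiodic subshift $X$ with
$$\mdim(X,\sigma)=0\quad\text{and}\quad\Ddim(X,\sigma)=\eta$$
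which has no $N$-marker for any $N\ge2$ with $\eta\ge\frac{2}{3N}$.
\item Every aperiodic system with $\Ddim(X,T)<\frac{2}{3N}$ has an $N$-marker.
\end{enumerate}
Hence, for $N\ge2$, the least dynamical dimension of an aperiodic system without an $N$-marker is $\frac2{3N}$.
\end{thm}

Part (1) strengthens the main theorem of \cite{Shi21}. Examples with zero mean dimension and finite dynamical dimension can already be obtained by combining \cite{Shi26} with \cite{OT26}. What is new is the exact relation between the dimension and the length of the missing marker.

Our second theorem concerns the size of the underlying space. It shows that Gutman's theorem fails for cohomological dimension.

\begin{thm}\label{thm:cohom}
There is an aperiodic isometry $T$ of a compact metric space $X$ such that $\dim_\Z X=2$, $\dim_{\mathbb F}X=1$ for every field $\mathbb F$, and every continuous function $X\to\R$ is constant on some orbit. In particular, $(X,T)$ has no $2$-marker.
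\end{thm}

Both values are optimal: if $\dim_\Z X\le1$, or $\dim_{\mathbb F}X=0$ for some field, then $\dim X\le1$ and Gutman's theorem applies.

The proof of Theorem \ref{thm:main} has two steps.

Step 1. As in \cite{TTY22,Shi21}, the obstruction comes from the $\Z_p$-index of the $p$-periodic points of approximating systems. An $N$-marker sends these points to the complex of $N$-separated subsets of $\Z_p$, whose index we bound by $\frac{2p}{3N}+2$. This slope is suggested by a non-equivariant splitting of that complex due to Adamaszek \cite{Ada12}. We then build approximating systems whose index grows faster than $\eta p$ while their dimension decreases to $\eta$.

Step 2. Suppose $\Ddim(X,T)<c$. We construct a function with jumps of density at most $c$ along orbits. Its local maxima have density at most $c/2$. From them we obtain a function that oscillates with period close to $N$ and loses at most one oscillation at each of these maxima. After a perturbation, every remaining oscillation gives either a marker point or a tie, and ties have density less than $c$. So a marker exists when $\frac1N-\frac c2>c$. The construction uses a variant of Lindenstrauss's random walk \cite{Lin99}.

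Theorem \ref{thm:cohom} combines two applications of the Sullivan conjecture: that of Dranishnikov and Levin \cite{DL25} to $p$-adic actions, and that of Dydak and Walsh \cite{DW93} and Levin \cite{Lev01} to cohomological dimension.

Section \ref{sec:prelim} fixes notation and Section \ref{sec:index} contains the index estimates. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:example} and \ref{sec:marker}, and Theorem \ref{thm:cohom} in Section \ref{sec:cohom}. Section \ref{sec:open} lists some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mean dimension and dynamical dimension}
Covers are finite and open, and invariant measures are Borel probability measures. For a cover $\VV$ put $\ord(\VV,x)=\#\{V\in\VV:x\in V\}-1$. Let $D(\alpha)$ be the minimum of $\max_x\ord(\VV,x)$ over the refinements $\VV$ of $\alpha$, and let $\alpha^n=\bigvee_{i=0}^{n-1}T^{-i}\alpha$. The sequence $D(\alpha^n)$ is subadditive. One defines
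\begin{align*}
\mdim(X,T)&=\sup_\alpha\lim_{n\to\infty}\frac{D(\alpha^n)}n,\\
\Ddim(X,T)&=\sup_\alpha\ \inf_{\VV\text{ refines }\alpha}\ \sup_{\mu\text{ invariant}}\int\ord(\VV,x)\,d\mu(x).
\end{align*}
See \cite{Mey26,GPW26} for more on the second invariant.

\subsection{Sets meeting every orbit}
We use three elementary facts. An $R$-separated Borel set has measure at most $1/R$ for every invariant measure. A compact $R$-separated set has an open $R$-separated neighborhood. If an open set meets every orbit of a compact invariant set, then so does one of its compact subsets.

\begin{lem}\label{lem:sparse}
Let $(X,T)$ be aperiodic with $\Ddim(X,T)<c$. There are finitely many open sets $U_a$ such that every orbit meets $U_a$ for at least two indices $a$, and $\sum_a\mu(U_a)<c$ for every invariant measure $\mu$.
\end{lem}
\begin{proof}
Choose $R$ with $\Ddim(X,T)<c-2/R$. There is a cover $\VV=\{V_1,\dots,V_m\}$ by $R$-separated sets with $\int\ord(\VV,x)\,d\mu<c-2/R$ for all invariant $\mu$. Put $U_a=V_a\cap\bigcup_{b<a}V_b$, so that $\sum_{a=1}^m1_{U_a}=\ord(\VV,\cdot)$.

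Let $Y$ be the closed invariant set of points whose orbits miss all these sets. The sets $V_a\cap Y$ form a clopen partition of $Y$. Define $F_0=\emptyset$ and
$$F_a=F_{a-1}\cup\Big((V_a\cap Y)\setminus\bigcup_{|n|<R}T^nF_{a-1}\Big).$$
Then $F_m$ is compact, is $R$-separated, and meets every orbit in $Y$. Let $U_0$ be an open $R$-separated neighborhood of $F_m$. Every orbit now meets one of $U_0,\dots,U_m$.

For $0\le a\le m$ let $Y_a$ consist of the points whose orbits miss $U_b$ for all $b\ne a$. These closed invariant sets are pairwise disjoint. Choose a compact set $K_a\subset U_a\cap Y_a$ meeting every orbit in $Y_a$. The union of the $K_a$ is $R$-separated; let $U_{m+1}$ be an open $R$-separated neighborhood of it. Then $U_0,\dots,U_{m+1}$ have the required properties.
\end{proof}

\subsection{Subshifts}
Fix a compatible metric on $\Omega$.

\begin{lem}\label{lem:usc}
Let $Y$ be a subshift and $F\subset\Omega$ a closed set with $\mu(F)<b$ for all invariant measures on $Y$. Then the same inequality holds for all invariant measures supported in some neighborhood of $Y$.
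\end{lem}
\begin{proof}
Otherwise take a weak$^*$ limit of counterexamples supported in shrinking neighborhoods, and use that $\mu\mapsto\mu(F)$ is upper semicontinuous.
\end{proof}

We shall produce covers by rounding coordinates. An \emph{$r$-comb} is a union $S$ of $r$ nondegenerate closed intervals, one inside each interval $(\frac ir,\frac{i+1}r)$, $0\le i<r$. There are arbitrarily many disjoint $r$-combs avoiding any given finite set. For an $r$-comb $S$ fix a continuous function $g_S:[0,1]\to[0,r]$ that is integer-valued off $S$ and satisfies $|g_S(t)-rt|\le1$.

Let $Y\subset\Omega$ be closed, let $I\subset\Z$ be finite, and let $g:Y\to[0,r]^I$ be continuous with $|g_i(y)-ry_i|\le1$. Triangulate the unit cubical grid of $[0,r]^I$ without adding vertices, and pull back the open stars of the vertices. This gives a cover $\VV_g$ of $Y$ such that each coordinate $y_i$, $i\in I$, varies by at most $4/r$ on each member, and
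\begin{equation}\label{eq:round}
\ord(\VV_g,y)\le\#\{i\in I:g_i(y)\notin\Z\}.
\end{equation}

The next lemma is close to \cite[Proposition 3.2]{OT26}. We include a direct proof.

\begin{lem}\label{lem:zero}
Let $Y$ be a subshift on which the Birkhoff averages of every $f\in C(\Omega)$ converge uniformly. Then $\mdim(Y,\sigma)=0$.
\end{lem}
\begin{proof}
Fix $r,s\ge1$ and disjoint $r$-combs $S_1,\dots,S_s$. Take continuous functions $f_a\ge1_{S_a}$ on $[0,1]$ with $\sum_af_a\le1$. The averages of $y\mapsto f_a(y_0)$ converge on $Y$ to continuous invariant functions $F_a$ with $\sum_aF_a\le1$. Choose $L$ such that, for all $y\in Y$ and all $a$, any $L$ consecutive coordinates of $y$ include at most $(F_a(y)+1/s)L$ elements of $S_a$.

Given $K\ge1$, put $\varepsilon=1/(s^2K)$ and $v_{a,k}=F_a+ak\varepsilon$ for $0\le k<K$. Let $\lambda_{a,k}$ be proportional to $\max\{0,\varepsilon/3+\min_bv_{b,k}-v_{a,k}\}$, with $\sum_a\lambda_{a,k}=1$. If $\lambda_{a,k}(y)>0$, then $F_a(y)\le3/s$. For fixed $y$ and $a\ne b$, the numbers $\lambda_{a,k}(y)$ and $\lambda_{b,k}(y)$ are both positive for at most one $k$. Set
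$$g_i(y)=\sum_a\lambda_{a,k}(y)\,g_{S_a}(y_i)\qquad(kL\le i<(k+1)L).$$
By \eqref{eq:round}, $\VV_g$ has order at most $s^2L+4KL/s$.

For a given cover $\alpha$ and large $r$, the cover $\VV_g$ refines $\sigma^{-n_0}\alpha^{KL-2n_0}$, where $n_0$ depends only on $\alpha$. Letting $K\to\infty$ gives $\lim_nD(\alpha^n)/n\le4/s$, and $s$ is arbitrary.
\end{proof}

\section{Index of free $\Z_p$-systems}\label{sec:index}

In this section and the next, $p$ is an odd prime and $\Z_p=\Z/p\Z$. Let $u$ generate $H^2(B\Z_p;\mathbb F_p)$. For a compact metrizable free $\Z_p$-space $Z$, let $\ind Z$ be the least even integer $2k\ge0$ such that $u^k$ pulls back to zero in the \v Cech cohomology of $Z/\Z_p$. This is a numerical form of the index of Fadell and Husseini \cite{FH88}. It has the following standard properties, where $V$ is a real representation of $\Z_p$ without nonzero fixed vectors.
\begin{enumerate}
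\item[(I1)] If there is an equivariant map $Z\to Z'$, then $\ind Z\le\ind Z'$.
\item[(I2)] The unit sphere of $V$ has index $\dim V$.
\item[(I3)] If $f:Z\to V$ is equivariant, then $\ind f^{-1}(0)\ge\ind Z-\dim V$.
\item[(I4)] Let $Z$ be a finite free cell complex, let $d$ be even, and let $Z'$ be an invariant subcomplex containing all $d$-cells. If $\ind Z'\le d$, then $\ind Z\le d$. In particular, $\ind Z\le\dim Z+2$.
\end{enumerate}
Property (I4) holds because restriction to $Z'/\Z_p$ is injective on $H^d$. For a subshift $Y$ without fixed points we put
$$\iota(Y)=\liminf_{p\to\infty}\frac{\ind P_p(Y)}p.$$

For $p>N\ge2$, let $I(p,N)$ be the simplicial complex whose faces are the nonempty subsets of $\Z_p$ all of whose cyclic gaps are at least $N$. Rotation acts freely on it.

\begin{prop}\label{prop:index}
We have $\ind I(p,N)\le\frac{2p}{3N}+2$.
\end{prop}
\begin{proof}
Put $q=\lfloor p/N\rfloor$ and $k=\lceil q/3\rceil$. For a face $S$ let $n(S)=\sum_g\lfloor g/N\rfloor$, where $g$ runs over the cyclic gaps of $S$. Then $\#S\le n(S)\le q$, and $S\subset S'$ implies $n(S')\le n(S)$. So the faces with $n(S)>2k$ form a subcomplex $A$, and all other faces have dimension less than $2k$. By (I4) it suffices to prove $\ind A\le2k$.

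Let $\Delta_j$ be the order complex of the poset of faces with $n(S)=j$. For such a face, let $C(S)$ be the space of $j$-element subsets of $\R/p\Z$ that contain $S$ and have all gaps at least $N$. Such a subset divides each gap $g$ of $S$ into exactly $\lfloor g/N\rfloor$ parts. Hence $C(S)$ is a nonempty product of simplices, and so is contractible. Moreover, $C(S')\subset C(S)$ if $S\subset S'$ and $n(S)=n(S')=j$.

By induction over the skeleta we obtain an equivariant map from $\Delta_j$ to the space of $j$-element subsets of $\R/p\Z$, sending the simplex $S_0\subset\dots\subset S_d$ into $C(S_0)$. Compose it with $\{t_1,\dots,t_j\}\mapsto e^{2\pi i(t_1+\dots+t_j)/p}$. This gives an equivariant map from $\Delta_j$ to the circle on which the generator acts by $e^{2\pi ij/p}$. That action is free, since $0<j<p$.

The barycentric subdivision of $A$ lies in the join of the $\Delta_j$, $2k<j\le q$. Thus $A$ maps to a join of at most $q-2k\le k$ such circles. Now apply (I1) and (I2).
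\end{proof}

Next we show that one can force an average to be constant along orbits at a small cost in index. For $0<\varepsilon<1$, let $\kappa_\varepsilon:\Z\to[0,1]$ be the Fej\'er kernel whose Fourier transform is $\max\{0,1-2\|\theta\|/\varepsilon\}$, $\theta\in\R/\Z$. It has sum $1$, and $\kappa_\varepsilon(0)=\varepsilon/2$. For a continuous real function $f$ on a dynamical system put
$$\Av_{m,\varepsilon}f=\sum_{k\in\Z}\kappa_\varepsilon(k)\,f\circ T^{mk}.$$

\begin{lem}\label{lem:cut}
Let $T$ generate a free $\Z_p$-action on a compact metrizable space $Z$, let $f\in C(Z)$, and suppose $p\nmid m$. Let $Z'$ be the union of the orbits on which $\Av_{m,\varepsilon}f$ is constant. Then $\ind Z'\ge\ind Z-\varepsilon p$, and $Z'=Z$ if $\varepsilon p\le2$. On each orbit in $Z'$, the constant is the mean of $f$ over that orbit.
\end{lem}
\begin{proof}
Send $z$ to the function $n\mapsto\Av_{m,\varepsilon}f(T^nz)$ on $\Z_p$, minus its mean. The values lie in the representation spanned by the nonzero frequencies $j\in\Z_p$ with $\|mj/p\|<\varepsilon/2$. There are at most $\varepsilon p$ of these, and none if $\varepsilon p\le2$. Apply (I3). The last assertion holds because averaging preserves the mean.
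\end{proof}

\section{Prescribed dynamical dimension}\label{sec:example}

We first prepare a starting point and two operations on subshifts.

\begin{lem}\label{lem:start}
For every $\eta<1$ there is a subshift $Y$ without fixed points such that $\iota(Y)>\eta$.
\end{lem}
\begin{proof}
Let $Y$ consist of the real sequences with $y_n^2\le2/\varepsilon$ and
$$\sum_k\kappa_\varepsilon(k)y_{n+k}=0,\qquad\sum_k\kappa_\varepsilon(k)y_{n+k}^2=1\qquad(n\in\Z).$$
It is compact, invariant, and contains no constant sequence. The first inequality follows from the last equation, because $\kappa_\varepsilon(0)=\varepsilon/2$.

The sphere $\{y\in\R^{\Z_p}:\sum y_n=0,\ \sum y_n^2=p\}$ has index $p-1$. Applying Lemma \ref{lem:cut} to $y_0$ and then to $y_0^2$ gives $\ind P_p(Y)\ge p-1-2\varepsilon p$. Take $\varepsilon$ small and rescale the alphabet to $[0,1]$.
\end{proof}

\begin{lem}\label{lem:skeleton}
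Let $Y$ be a subshift without fixed points, $O$ a neighborhood of $Y$, and $0<b<b'<\iota(Y)$. There are a finite set $G\subset[0,1]$ and a subshift $Y'\subset O$ without fixed points such that $\iota(Y')>b$ and $\mu\{y:y_0\notin G\}\le b'$ for every invariant measure on $Y'$.
\end{lem}
\begin{proof}
Let $Y^\rho$ be the subshift of all $z$ such that $\sup_n|z_n-y_n|\le\rho$ for some $y\in Y$. Choose $r$ so that $Y^{2/r}$ lies in $O$ and has no fixed points. Put $G=\{0,\frac1r,\dots,1\}$ and $\psi(t)=\min\{1,4r\dist(t,G)\}$. Fix $0<\varepsilon<b'-b$ and let
$$Y''=\Big\{z\in Y^{1/r}:\sum_k\kappa_\varepsilon(k)\psi(z_{n+k})\le b'\text{ for all }n\Big\}.$$

Divide $P_p(\Omega)=[0,1]^p$ into cubes of side $1/r$. Let $K$ be the union of the closed cubes meeting $P_p(Y)$, and let $L$ be its $\lfloor b'p\rfloor$-skeleton. Both are free complexes contained in $P_p(Y^{1/r})$. For large $p$ we have $\ind K>b'p$. Hence $\ind L>b'p$, by (I4) with $d=2\lfloor b'p/2\rfloor$. A point $z\in L$ has at most $b'p$ coordinates outside $G$, so the mean of $\psi(z_n)$ is at most $b'$. Lemma \ref{lem:cut}, applied on $L$, gives $\iota(Y'')\ge b'-\varepsilon$.

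Choose a continuous map $\pi:[0,1]\to[0,1]$ that preserves each interval $[\frac ir,\frac{i+1}r]$ and sends $\{\psi<1\}$ into $G$. Let $Y'$ be the coordinatewise image of $Y''$ under $\pi$. Then $Y'\subset Y^{2/r}$, and $\iota(Y')\ge\iota(Y'')>b$ by (I1). Every $y\in Y'$ satisfies $\sum_k\kappa_\varepsilon(k)1_{\{y_k\notin G\}}\le b'$. Integrating this inequality completes the proof.
\end{proof}

\begin{lem}\label{lem:sub}
Let $Y'$ be a subshift without fixed points, let $\iota(Y')>\eta>0$, and let $j\ge1$. There is a subshift $Y\subset Y'$ with $\iota(Y)>\eta$, $P_j(Y)=\emptyset$ and $\mdim(Y,\sigma)=0$.
\end{lem}
\begin{proof}
Let $f_0(y)=y_0$, and let $f_1,f_2,\dots$ be dense in $C(\Omega)$. Choose $\varepsilon_i\in(0,1)$ with $\sum_{i\ge0}\varepsilon_i<\iota(Y')-\eta$. Let $Y$ be the union of the orbits in $Y'$ on which $\Av_{j,\varepsilon_0}f_0$ and all $\Av_{1,\varepsilon_i}f_i$, $i\ge1$, are constant. For each $p>j$, only finitely many of these conditions restrict $P_p(Y')$. Lemma \ref{lem:cut} therefore gives $\iota(Y)>\eta$.

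If $\sigma^jy=y$, then $\Av_{j,\varepsilon_0}f_0(\sigma^ny)=y_n$. So a point of $P_j(Y)$ would be fixed, which is impossible.

Finally, $f_i-\Av_{1,\varepsilon_i}f_i$ is a uniform limit of coboundaries, and $\Av_{1,\varepsilon_i}f_i$ is invariant on $Y$. Thus the Birkhoff averages of $f_i$ converge uniformly on $Y$. By density, Lemma \ref{lem:zero} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
Fix covers $\alpha_j$ of $\Omega$ of mesh less than $1/j$. Take $Y_0$ from Lemma \ref{lem:start} and put $O_0=\Omega$. We construct subshifts $Y_j$ without fixed points, with $\iota(Y_j)>\eta$, and closed neighborhoods $O_j\subset O_{j-1}$ of $Y_j$, such that for $j\ge1$:
\begin{enumerate}
\item[(a)] $O_j\cap P_j(\Omega)=\emptyset$;
\item[(b)] $D(\alpha_j^{n}|_{O_j})<n/j$ for some $n$;
\item[(c)] some cover $\VV_j$ of $\Omega$ of mesh less than $1/j$ satisfies $\int\ord(\VV_j,y)\,d\mu<\eta+1/j$ for all invariant $\mu$ supported in $O_j$.
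\end{enumerate}

Given $Y_{j-1}$ and $O_{j-1}$, choose $\eta<b'<\min\{\iota(Y_{j-1}),\eta+1/j\}$. Apply Lemma \ref{lem:skeleton} with $b=\eta$ inside the interior of $O_{j-1}$, and then Lemma \ref{lem:sub}. We obtain $Y_j$ and a finite set $G$. Condition (a) holds for every small neighborhood $O_j$. So does (b), since a cover of a closed set extends to a neighborhood without increasing its order.

For (c), take large $r,n$ and disjoint $r$-combs $S_i$, $|i|\le n$, avoiding $G$. Let $S$ be their union, and let $\VV_j=\VV_g$ with $g_i(y)=g_{S_i}(y_i)$. By \eqref{eq:round}, every invariant measure on $\Omega$ satisfies
$$\int\ord(\VV_j,y)\,d\mu\le\sum_i\mu\{y_i\in S_i\}=\mu\{y_0\in S\}.$$
The right side is at most $b'$ for measures on $Y_j$. Lemma \ref{lem:usc} now gives (c).

The subshifts $X_j=\bigcap_{n\in\Z}\sigma^nO_j$ decrease, and $X_j\supset Y_j$. Hence $X=\bigcap_jX_j$ is nonempty, and every neighborhood of $X$ contains $Y_j$ for all large $j$. By (a), (b) and (c), the subshift $X$ is aperiodic, $\mdim(X,\sigma)=0$, and $\Ddim(X,\sigma)\le\eta$.

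Suppose an open set $W\subset\Omega$, $W\neq\Omega$, meets every orbit of $X$. For large $j$ it meets every orbit of $Y_j$. Normalizing the vector $(\dist(\sigma^ny,\Omega\setminus W))_{n\in\Z_p}$ then gives an equivariant map from $P_p(Y_j)$ to the simplex on $\Z_p$. It sends $y$ into the face $\{n:\sigma^ny\in W\}$. We use this map twice.

First, suppose $X$ has an $N$-marker with $N\ge2$. Then we can take $W$ to be $N$-separated, and the map takes values in $I(p,N)$. Proposition \ref{prop:index} gives $\eta<\iota(Y_j)\le\frac2{3N}$. So there is no $N$-marker when $\eta\ge\frac2{3N}$.

Second, suppose $\Ddim(X,\sigma)<b<\eta$. By Lemma \ref{lem:sparse} we can take $W$ with $\mu(\overline W)<b$ for all invariant measures on $X$. By Lemma \ref{lem:usc}, this also holds on $Y_j$ for large $j$. The map then takes values in the faces with fewer than $bp$ vertices, which form a free complex. By (I4), $\iota(Y_j)\le b$, a contradiction. Hence $\Ddim(X,\sigma)=\eta$.
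\end{proof}

\section{Marker property and small dynamical dimension}\label{sec:marker}

Throughout this section $(X,T)$ is aperiodic and $\Ddim(X,T)<c<\frac2{3N}$.

A \emph{schedule} is a finite family of pairs $(w_a,\tau_a)$, indexed by integers $a$. Here the $w_a:X\to[0,1]$ are continuous, the $\tau_a\in\R$ are distinct modulo $1$, and every orbit meets the interior of some set $\{w_a=1\}$. For $x\in X$, the \emph{event} $(n,a)$ has time $n+\tau_a$, label $a$ and weight $w_a(T^nx)$. By compactness there is $R$ such that, for every $x$, each time interval of length $R$ contains an event of weight one.

Keep the events independently, each with probability equal to its weight. Let $A(x,t)$ and $P(x,t)$ be the expected label and the expected time of the last kept event in $(-\infty,t]$. We call $P$ the \emph{clock} of the schedule.

For fixed $t$, both functions are polynomials in finitely many weights, so they are continuous in $x$. For fixed $x$, they are right-continuous step functions that jump only at events of positive weight. Moreover $t-R\le P(x,t)\le t$, and
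$$A(Tx,t)=A(x,t+1),\qquad P(Tx,t)=P(x,t+1)-1.$$
At an event with time $t$, label $a$ and weight $w$ we have
\begin{equation}\label{eq:jump}
A(x,t)=(1-w)A(x,t-)+wa.
\end{equation}

\begin{lem}\label{lem:half}
There are nonempty locally finite sets $E_x\subset\R$, $x\in X$, with $E_{Tx}=E_x-1$ and the following properties.
\begin{enumerate}
\item For every ergodic $\mu$ and $\mu$-almost every $x$,
$$\limsup_{L\to\infty}\frac{\#(E_x\cap[0,L])}L\le\frac c2.$$
\item If $e\in E_x$, then $\dist(e,E_{x'})\to0$ as $x'\to x$.
\end{enumerate}
\end{lem}
\begin{proof}
Take the sets $U_a$ of Lemma \ref{lem:sparse} and distinct times $\tau_a\in[0,1)$. For large $C$, the weights $w_a(x)=\min\{1,C\dist(x,X\setminus U_a)\}$ define a schedule. Let $A$ be its expected label. By the ergodic theorem, the jumps of $A(x,\cdot)$ have upper density at most $c$ for almost every $x$.

Every $x$ has events of positive weight with two different labels. By \eqref{eq:jump}, no function $A(x,\cdot)$ is constant. By compactness and equivariance there is $R'$ such that $A(x,\cdot)$ oscillates by more than $1/R'$ on every interval of length $R'$. Being bounded, it is not monotone on any half-line. So it has a \emph{summit}: a maximal interval of constancy $[u,v)$ with an upward jump at $u$ and a downward jump at $v$. Each summit accounts for two jumps, and different summits account for different jumps.

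For large $C'$, the same times $\tau_a$ with the weights
$$w'_a(x)=\min\{1,\ C'|A(x,\tau_a)-A(x,\tau_a-)|\}$$
define a second schedule. Its clock $P$ jumps only where $A$ jumps, so it is constant on each summit. Let $E_x$ be the set of values of $P(x,\cdot)$ on the summits of $A(x,\cdot)$. Since $t-P(x,t)$ is bounded, $E_x$ is locally finite and (1) holds. Equivariance is clear.

Let $e\in E_x$ come from the summit $[u,v)$. For $x'$ near $x$, the function $A(x',\cdot)$ still jumps up at $u$ and down at $v$. Thus it has a summit inside $[u,v)$. On $[u,v)$, the function $P(x',\cdot)$ tends uniformly to $e$ as $x'\to x$. This proves (2).
\end{proof}

Choose an integer $M\ge1$ so large that $\gamma=1/M$ satisfies
\begin{equation}\label{eq:gamma}
\frac1{N+26\gamma}-\frac c2>c.
\end{equation}
Put $\ell=N+20\gamma$ and $\delta=\gamma/4$.

By Lemma \ref{lem:half} (2) and compactness, there are a cover $\{W_b\}$ of $X$ and times $\tau_b$, distinct modulo $1$, such that $\dist(\tau_b,E_x)<\delta$ for $x\in W_b$. Take weights supported in $W_b$ such that the interiors of the sets where they equal $1$ cover $X$. The clock $Q$ of this third schedule has the property that $Q(x,\cdot)$ jumps only within distance $\delta$ of $E_x$.

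Let $\chi:\R\to[0,1]$ be continuous and $\ell$-periodic, equal to $1$ within distance $2\gamma$ of $\ell\Z$, and equal to $0$ at distance at least $3\gamma$ from $\ell\Z$. Define
$$F(x,t)=\frac1{2\gamma}\int_{t-\gamma}^{t+\gamma}\chi\big(u-Q(x,u)\big)\,du.$$
This function is continuous in $x$, and $F(Tx,t)=F(x,t+1)$.

Fix $x$. Call $s\in\R$ a \emph{peak} if $\dist(s,E_x)\ge3\gamma$ and $s-Q(x,s)\in\ell\Z$. Then $F(x,\cdot)=1$ on $[s-\gamma,s+\gamma]$. The peaks form a locally finite set, and every interval of length greater than $\ell+6\gamma$ whose interior misses $E_x$ has a peak in its interior. Call a closed interval of length $N$ a \emph{barrier} if $F(x,\cdot)\le1/4$ on it.

\begin{lem}\label{lem:barrier}
Let $s<s'$ be consecutive peaks, and let $k=\#(E_x\cap(s,s'))$. Then $s'-s\le(k+1)(N+26\gamma)$. If $[s,s']$ contains no barrier, then $s'-s\le k(N+26\gamma)$.
\end{lem}
\begin{proof}
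The points of $E_x$ cut $[s,s']$ into $k+1$ pieces. Each has length at most $\ell+6\gamma=N+26\gamma$, which gives the first assertion.

Suppose there is no barrier. Let $\Delta$ be the closed $\delta$-neighborhood of $E_x$. If a piece $J$ has length at least $3\gamma$, then $Q(x,\cdot)$ has a constant value $q_J$ on $J\setminus\Delta$. Call the points of $q_J+\ell\Z$ the \emph{ticks} of $J$. No tick lies in $J$ at distance at least $3\gamma$ from both endpoints, since it would be a peak between $s$ and $s'$. Therefore $F(x,\cdot)$ vanishes on the part of $J$ at distance at least $7\gamma$ from both endpoints. It follows that $|J|<N+14\gamma$.

Consequently the $3\gamma$-neighborhood of $J$ contains at most one tick of $J$. Let $b_J$ be this tick. If there is none, or if $|J|<3\gamma$, let $b_J$ be the midpoint of $J$. The point $s$ is a tick of the first piece and $s'$ is a tick of the last. Hence $k\ge1$, and $s,s'$ are among the $k+1$ points $b_J$.

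Let $t\in[s,s']$ be farther than $4\gamma$ from every $b_J$. The window $[t-\gamma,t+\gamma]$ meets the $\delta$-neighborhood of at most one point of $E_x$. Otherwise some piece of length at most $2\gamma+2\delta<3\gamma$ would have its midpoint within $\gamma+\delta$ of $t$. A point $u$ of the window outside $\Delta$ lies in a piece $J$ with $|u-b_J|>3\gamma$. Then $|J|\ge3\gamma$, and $u$ is at distance at least $3\gamma$ from every tick of $J$. So the integrand vanishes at $u$, and $F(x,t)\le2\delta/2\gamma=1/4$.

The points $b_J$ divide $[s,s']$ into at most $k$ intervals. Since there is no barrier, each has length at most $N+8\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Choose a cover $\VV$ by $N$-separated sets such that each function $F(\cdot,j/M)$, $0\le j<M$, oscillates by at most $1/8$ on each member, and
\begin{equation}\label{eq:ord}
\int\ord(\VV,x)\,d\mu<c\quad\text{for all invariant }\mu.
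\end{equation}
Choose pairwise distinct numbers $v(V,j)$, for $V\in\VV$ and $0\le j<M$, with $|v(V,j)-F(x,j/M)|\le1/4$ for $x\in V$. Let $(\rho_V)$ be a partition of unity subordinate to $\VV$. For times in $\Lambda=\frac1M\Z$ define
$$\widetilde F(x,n+j/M)=\sum_V\rho_V(T^nx)\,v(V,j).$$
Then $|\widetilde F-F|\le1/4$ and $\widetilde F(Tx,t)=\widetilde F(x,t+1)$.

Let $U$ be the set of $x$ for which some $t\in\Lambda\cap[0,1)$ satisfies
$$\widetilde F(x,t)>\widetilde F(x,t')\quad\text{for all }t'\in\Lambda\text{ with }0<|t'-t|<N.$$
This set is open. It is $N$-separated, because a time in $[0,1)$ and a time in $[n,n+1)$ differ by less than $N$ when $0<n<N$. We show that $U$ meets every orbit.

Otherwise the orbits missing $U$ form a nonempty closed invariant set, which carries an ergodic measure $\mu$. Choose a point $x$ in this set satisfying Lemma \ref{lem:half} (1) and the ergodic theorem for $\ord(\VV,\cdot)$. By \eqref{eq:gamma}, the positive peaks of $x$ form an infinite sequence $s_0<s_1<\cdots$. Select one barrier in each interval $[s_{i-1},s_i]$ that contains one, and let $\beta_i$ be the number selected in $[s_0,s_i]$. Lemma \ref{lem:barrier} gives
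$$\beta_i\ge\frac{s_i-s_0}{N+26\gamma}-\#(E_x\cap[0,s_i]).$$
Hence $\liminf_i\beta_i/s_i>c$, by \eqref{eq:gamma}.

Consider the interval $J$ between two successive selected barriers. It contains a peak, so the maximum of $\widetilde F(x,\cdot)$ on $J\cap\Lambda$ is at least $3/4$. Let it be attained at $t$. As $T^{\lfloor t\rfloor}x\notin U$, there is $t'\in\Lambda$ with $0<|t'-t|<N$ and $\widetilde F(x,t')\ge\widetilde F(x,t)$. The barriers have length $N$, and $\widetilde F(x,\cdot)\le1/2$ on them. Therefore $t'\in J$ and $\widetilde F(x,t')=\widetilde F(x,t)$.

Suppose each of $T^{\lfloor t\rfloor}x$ and $T^{\lfloor t'\rfloor}x$ lay in only one member of $\VV$. Since the numbers $v(V,j)$ are distinct, it would be the same member, and $t'-t$ would be an integer. This contradicts the $N$-separation of that member. So one of the two points has order at least $1$.

Different intervals $J$ are at distance at least $N$, so they give different integer times. Thus
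$$\sum_{0\le n\le s_i}\ord(\VV,T^nx)\ge\beta_i-1.$$
Dividing by $s_i$ and letting $i\to\infty$ contradicts \eqref{eq:ord}.
\end{proof}

\section{Finite cohomological dimension}\label{sec:cohom}

For a compact metrizable space $X$ and an abelian group $G$, the inequality $\dim_GX\le n$ means that $\check H^k(X,B;G)=0$ for all $k>n$ and all closed $B\subset X$. Equivalently, every map from a closed subset of $X$ to $K(G,n)$ extends over $X$. We refer to \cite{Dra05} for this and the other standard facts on cohomological dimension used in this paper.

Fix any prime $p$. We use the generalized Sullivan conjecture in the following form, in which no $p$-completion is needed because the spaces are already $p$-complete.

\begin{thm}[\cite{Mil84,DMN89,Car91,Lan92}]\label{thm:sullivan}
Let $H$ be a finite $p$-group and $W$ a finite $H$-CW complex. Suppose that $W$ and $W^H$ are simply connected and that their homotopy groups are finite $p$-groups. Then the inclusion of constant maps $W^H\to\Map_H(EH,W)$ is a weak equivalence.
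\end{thm}

For $n\ge0$ put $G_n=\Z/p^n\Z$, and let $V_n$ be the representation of real functions on $G_n$ with sum zero. Let $\mathsf M=S^2\cup_pe^3$ be the Moore space, with trivial action, and set
$$W_n=S^{V_n}\wedge\mathsf M,$$
where $S^{V_n}=V_n\cup\{\infty\}$ is based at $\infty$. This is a simply connected finite $G_n$-complex. By Serre's theorem its homotopy groups are finite $p$-groups.

For a $G_n$-space $K$, send $m\in\mathsf M$ to the constant map $K\to W_n$ with value $0\wedge m$. Let
$$e(K)\in\pi_2\Map_{G_n}(K,W_n)$$
be the image of a fixed generator of $\pi_2\mathsf M=\Z/p\Z$. Call a free $G_n$-complex $K$ \emph{essential} if $e(K)\ne0$. The one-point $G_0$-complex is essential.

A finite essential complex admits no equivariant map $v:K\to V_n\setminus\{0\}$. Indeed, the homotopy $tv(x)\wedge m$, $t\in[0,\infty]$, would show that $e(K)=0$.

\begin{lem}\label{lem:finite}
A countable essential $G_n$-complex has a finite essential subcomplex.
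\end{lem}
\begin{proof}
Exhaust $K$ by finite invariant subcomplexes $K_i$. The groups $\pi_j\Map_{G_n}(K_i,W_n)$, $j\ge1$, are finite, by induction on the number of orbits of cells. So the $\lim^1$ term in Milnor's exact sequence vanishes, and $\pi_2\Map_{G_n}(K,W_n)=\varprojlim\pi_2\Map_{G_n}(K_i,W_n)$.
\end{proof}

The next lemma adapts the inductive step of \cite{DL25}.

\begin{lem}\label{lem:lift}
For every finite essential $G_n$-polyhedron $K$ there are a finite essential $G_{n+1}$-polyhedron $K'$ and a map $K'\to K$ that is equivariant with respect to $G_{n+1}\to G_n$.
\end{lem}
\begin{proof}
Let $H$ be the kernel of $G_{n+1}\to G_n$, and let $E=S^\infty$ with the standard free action of $G_{n+1}$. We have $W_{n+1}^H=W_n$ and
$$\Map_{G_{n+1}}(K\times E,W_{n+1})=\Map_{G_n}\big(K,\Map_H(E,W_{n+1})\big).$$
The $G_n$-map $W_n\to\Map_H(E,W_{n+1})$ is a weak equivalence by Theorem \ref{thm:sullivan}. Since $K$ is free, it induces a weak equivalence on $\Map_{G_n}(K,\cdot)$. This equivalence carries $e(K)$ to $e(K\times E)$. By Lemma \ref{lem:finite} we can take $K'=K\times S^{2d-1}$ with $d$ large.
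\end{proof}

Let $L_1$ and $L_2$ be locally finite polyhedra of types $K(\Z/p\Z,1)$ and $K(\Z[1/p],1)$. For $i=1,2$, the inclusion of constant maps
\begin{equation}\label{eq:null}
W_n\to\Map(L_i,W_n)
\end{equation}
is a weak equivalence. For $L_1$ this is Theorem \ref{thm:sullivan} with the trivial action. For $L_2$ it follows from obstruction theory: $L_2$ is homotopy equivalent to a two-dimensional mapping telescope, whose reduced cohomology with coefficients in any finite abelian $p$-group vanishes.

The following modification is in the spirit of \cite{DW93,Lev01}.

\begin{lem}\label{lem:extend}
Let $K$ be a finite essential $G_n$-polyhedron, let $B$ be closed in $Q=K/G_n$, and let $f:B\to L$ be continuous, where $L\in\{L_1,L_2\}$. There are a finite essential $G_n$-polyhedron $K'$ and an equivariant map $K'\to K$ whose quotient $\phi:Q'\to Q$ has the property that $f\circ\phi:\phi^{-1}(B)\to L$ extends over $Q'$.
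\end{lem}
\begin{proof}
Extend $f$ to a compact polyhedral neighborhood $B^+$ of $B$. By the homotopy extension theorem, we may assume that $f$ is piecewise linear. Let $C$ be the closure of $Q\setminus B^+$; it is disjoint from $B$. Put
$$Q^*=\{(x,f(x)):x\in B^+\}\cup(C\times L)\subset Q\times L.$$
Let $K^*\to Q^*$ be the pullback of the covering $K\to Q$. The preimage of $B$ in $Q^*$ is the graph of $f|_B$. So the projection $Q^*\to L$ is an extension of the required kind.

The space $\Map_{G_n}(K,W_n)$ is the homotopy pullback of the equivariant mapping spaces of the parts of $K$ over $B^+$, $C$ and $B^+\cap C$. Likewise, $\Map_{G_n}(K^*,W_n)$ is the homotopy pullback associated with the graph of $f$, the set $C\times L$, and their intersection, which is the graph of $f|_{B^+\cap C}$.

The projection identifies the first and third pieces of these decompositions. On the second it induces a weak equivalence of mapping spaces, by \eqref{eq:null} and freeness. Hence $K^*$ is essential. Apply Lemma \ref{lem:finite}.
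\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cohom}]
Start with the one-point $G_0$-complex $K_0$, and apply Lemmas \ref{lem:lift} and \ref{lem:extend} alternately. We obtain an inverse sequence of finite essential $G_{n_i}$-polyhedra $K_i$, with $n_i\to\infty$. Write $Q_i=K_i/G_{n_i}$.

For each $i$ there are countably many homotopy classes of maps $f:B\to L$, where $B$ is a subcomplex of an iterated barycentric subdivision of $Q_i$ and $L\in\{L_1,L_2\}$. By diagonal enumeration, we arrange that Lemma \ref{lem:extend} is applied to the pullback of each of them at some later stage.

Let $X=\varprojlim K_i$ and $Q=\varprojlim Q_i$. The $p$-adic integers $A_p=\varprojlim G_n$ act freely on $X$, with quotient $Q$. Let $T$ be the action of $1\in A_p$. It is aperiodic, and it is an isometry for an $A_p$-invariant metric.

Suppose a continuous function $f:X\to\R$ is constant on no orbit. Its oscillations on the $A_p$-orbits are then bounded below by some $\varepsilon>0$. Approximate $f$ within $\varepsilon/3$ by the pullback of a function $f'$ on some $K_i$. Then $f'$ is nonconstant on all orbits in a neighborhood of the image of $X$. This neighborhood contains the image of $K_j$ for large $j$. Pull $f'$ back to $K_j$, and send $x\in K_j$ to the function $g\mapsto f'(gx)$ minus its mean. We get an equivariant map $K_j\to V_{n_j}\setminus\{0\}$, which is impossible.

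So every continuous function is constant on some orbit. If $U$ were a $2$-marker, the function $\dist(\cdot,X\setminus U)$ would take both zero and positive values on every orbit. Hence there is no $2$-marker.

It remains to compute the dimensions. A map from a closed subset of $Q$ to $L\in\{L_1,L_2\}$ is homotopic to a restriction of the pullback of one of the enumerated maps $B\to L$. It therefore extends over $Q$. Thus $\dim_RQ\le1$ for the rings $R=\mathbb F_p$ and $R=\Z[1/p]$.

The quotient map $\pi:X\to Q$ has zero-dimensional compact fibers. By the Leray spectral sequence, $H^k(X;\mathcal S)=H^k(Q;\pi_*\mathcal S)$ for every sheaf $\mathcal S$ of $R$-modules. These groups vanish for $k>\dim_RQ$; see \cite[Section II.16]{Bre97}. So $\dim_GX\le1$ for every module $G$ over either ring. This includes every field.

The group $\Z/p^\infty$ is a direct limit of iterated extensions of $\mathbb F_p$, so $\dim_{\Z/p^\infty}X\le1$ too. The exact sequence $0\to\Z\to\Z[1/p]\to\Z/p^\infty\to0$ gives $\dim_\Z X\le2$. Finally, $X$ is infinite-dimensional by Gutman's theorem. Hence $\dim_\Z X=2$ and $\dim_{\mathbb F}X=1$ for every field $\mathbb F$.
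\end{proof}

\section{Open problem}\label{sec:open}

Theorems \ref{thm:main} and \ref{thm:cohom} use different examples, and we do not know whether the two kinds of smallness can be combined.

\begin{problem}
Does an aperiodic system of finite dynamical dimension on a space of finite integral cohomological dimension have the marker property?
\end{problem}

Both halves of the proof of Theorem \ref{thm:main} use the order of the real line. For a finite set $S\subset\Z^k\setminus\{0\}$, define an $S$-marker of a $\Z^k$-action to be an open set that meets every orbit and is disjoint from its translates by the elements of $S$.

\begin{problem}
For $k\ge2$, find the infimum of the dynamical dimensions of free $\Z^k$-actions without an $S$-marker.
\end{problem}

\end{document}
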